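\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\PP}{{\cal P}}
\newcommand{\KK}{{\cal K}}
\newcommand{\MM}{{\cal M}}
\newcommand{\MA}{{\rm MA}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{{\bf k}}
\newcommand{\e}{\epsilon}
\newcommand{\bul}{\medskip\noindent$\bullet$ }

\begin{document}

\begin{center}
{\Large\bf THE SHARP FORM OF THE MOSER-TRUDINGER}\\[2mm]
{\Large\bf INEQUALITY ON K\"AHLER-EINSTEIN MANIFOLDS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf ABSTRACT:} We study the best lower bound, up to an additive constant, for the functional $F$ in terms of $J$. Our main result concerns the borderline case $\alpha(X)=1$, where there is no best linear bound. Under a rigidity condition, which holds for birationally superrigid manifolds and for surfaces, we prove that $F\geq J-p\log(1+J)-B$, where $p$ is the dimension minus the coregularity of $X$. Both coefficients are optimal. Below the borderline, allowing holomorphic vector fields and symmetries, we show that the best slope is attained and is determined by a compactness threshold for metrics of positive Ricci curvature.

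\section{Introduction}

On a Fano manifold, K\"ahler-Einstein metrics are detected by a lower bound for one energy functional in terms of another. This paper is concerned with the exact form of that bound. Let $X$ be a Fano manifold of dimension $n$ with a K\"ahler-Einstein metric $\omega\in 2\pi c_1(X)$ of volume $V$, and let $\mu=\omega^n/V$. On the space $\PP$ of smooth functions with $\omega_\phi=\omega+\ddb\phi>0$, set
\begin{gather*}
F^0(\phi)=-\frac1{(n+1)V}\sum_{i=0}^n\int_X\phi\,\omega^i\wedge\omega_\phi^{n-i},\\
J(\phi)=F^0(\phi)+\int_X\phi\,d\mu,\qquad F(\phi)=F^0(\phi)-\log\int_Xe^{-\phi}d\mu .
\end{gather*}
Then $0\leq F\leq J$. Following work of Tian \cite{T97} and Tian-Zhu \cite{TZ}, Phong, Song, Sturm and Weinkove \cite{PSSW} proved that
\begin{equation}\label{MT}
F(\phi)\geq A\,J(\phi)-B
\end{equation}
for some $A,B>0$ when $X$ has no holomorphic vector fields, and also for potentials invariant under suitable compact groups. Darvas and Rubinstein \cite{DR} proved (\ref{MT}) for every $X$ and all $\phi$ orthogonal to the space $\Lambda$ of eigenfunctions of the Laplacian with eigenvalue $1$. The supremum of the slopes in inequalities of this type has been related to algebraic stability thresholds \cite{BBJ}, \cite{F1}, \cite{Z}, \cite{ABS}. Such results describe the best lower bound only up to an error $o(J)$.

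This error can be unbounded. Let $\KK$ be the set of $\omega$-plurisubharmonic functions with supremum $0$. The invariant $\alpha(X)$ of \cite{T87} is the supremum of the $a$ for which $\int_Xe^{-a\phi}d\mu$ is bounded on $\KK$. If $\alpha(X)>1$, then clearly $F\geq J-B$. If $\alpha(X)=1$, then H\"older's inequality and the estimate \cite{BB}
\begin{equation}\label{BB}
\log\int_Xe^{-2\phi}d\mu\leq C(1+J(\phi)),\qquad \phi\in\PP\cap\KK,
\end{equation}
give (\ref{MT}) for every $A<1$, but by \cite{Be2} and \cite{DK} it fails for $A=1$. This borderline case includes the general hypersurface of degree $n+1\geq 6$ in $\mathbb P^{n+1}$ \cite{Pu} and the general del Pezzo surface of degree one \cite{Ch}. We know of no earlier bound for the defect $J-F$ in this case other than $o(J)$.

Assume that $\alpha(X)\geq1$, so that $(X,D)$ is log canonical for every effective $\Q$-divisor $D\sim_\Q-K_X$. Let $p=p(X)$ be the largest number of divisors of log discrepancy zero through one point of a log resolution of such a pair. Thus $0\leq p\leq n$, and $n-p$ is the coregularity of $X$ \cite{Mo}. Writing $A_X(v)$ for the log discrepancy of a divisorial valuation $v$, we consider two conditions.

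\begin{enumerate}
\item[(R1)] If $\phi\in\KK$ and $e^{-\phi}$ is not integrable, then $\omega_\phi$ is a multiple of the current of integration along a prime divisor.
\item[(R2)] There is $\gamma\in(0,1)$ such that $\min\{v(D),v(D')\}\leq(1-\gamma)A_X(v)$ for all $v$ and all effective $D,D'\sim_\Q-K_X$ without common component.
\end{enumerate}

\begin{theorem}\label{main}
Assume that $X$ has $\alpha(X)\geq1$ and satisfies {\rm (R1)} and {\rm (R2)}, or that $X$ is a product of such manifolds. Then there is a constant $B$ such that
\begin{equation}\label{logMT}
F(\phi)\geq J(\phi)-p\log(1+J(\phi))-B
\end{equation}
for all $\phi\in\PP$. This is optimal up to the value of $B$: as $r\to\infty$,
\[
\inf\{F(\phi):\ J(\phi)\geq r\}=r-p\log r+O(1).
\]
Conditions {\rm (R1)} and {\rm (R2)} hold whenever $\alpha(X)\geq 1$ and $X$ is birationally superrigid or is a surface.
\end{theorem}

For example, a del Pezzo surface of degree one without cuspidal anticanonical curves has $\alpha=1$ and has a nodal anticanonical curve. Its sharp inequality is therefore $F\geq J-2\log(1+J)-B$.

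Below the borderline there is no logarithm, and here we can allow vector fields and symmetries. Let $G$ be a compact group of automorphisms preserving $\omega$, possibly trivial. Let $\PP_G\subset\PP$ consist of the $G$-invariant potentials, and $\PP_G^\perp$ of those which are also orthogonal to $\Lambda$. Define $\alpha_G^\perp$ like $\alpha(X)$, using only potentials in $\PP_G^\perp$.

\begin{theorem}\label{general}
If $\alpha_G^\perp<1$, there is a rational number $A\in(0,1)$ such that
\[
\inf\{F(\phi):\ \phi\in\PP_G^\perp,\ J(\phi)\geq r\}=Ar+O(1).
\]
Moreover, $1-A$ is the infimum of the $t\in(0,1)$ for which $J$ is bounded on the set $\{\phi\in\PP_G^\perp:{\rm Ric}(\omega_\phi)>t\,\omega_\phi\}$.
\end{theorem}

\begin{corollary}\label{cor}
Let $X$ be a K\"ahler-Einstein Fano manifold which is a surface or is birationally superrigid, for instance any smooth hypersurface of degree $n+1\geq4$ in $\mathbb P^{n+1}$ {\rm\cite{dF}, \cite{F2}}. Then there are a rational $A\in(0,1]$ and an integer $0\leq q\leq n$ with
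\[
\inf\{F(\phi):\ \phi\perp\Lambda,\ J(\phi)\geq r\}=Ar-q\log r+O(1),
\]
and $q>0$ exactly when $\alpha(X)=1$.
\end{corollary}

We have not been able to remove (R1) and (R2) from Theorem \ref{main}, so the case $\alpha^\perp_G=1$ is not settled in general. Our constants $B$ are not effective.

Theorem \ref{main} is deduced from the estimate
\begin{equation}\label{H}
H_\phi(t):=\int_X\frac{d\mu}{e^{\phi}+e^{-t}}\leq C\,t^p,\qquad \phi\in\KK,\ t\geq1,
\end{equation}
which we prove in two steps.

\medskip
{\bf Step 1.} Prove (\ref{H}), together with a doubling property, for the potentials of the divisors in one linear system.

\medskip
{\bf Step 2.} Pass to all $\phi\in\KK$.

\bul Step 1 uses the Bernstein-Sato equation, and is in the spirit of the uniform estimates of \cite{PS}. Both steps use the concavity of $\log H_\phi$, an idea taken from Berndtsson's work on the openness conjecture \cite{Be2}.

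\bul Step 2, in sections 3-5, is the main difficulty. Approximation by sections of a fixed degree causes errors which are linear in $t$, while we can only afford bounded ones. Instead we subtract from $\phi$ the potential of a well chosen divisor. By a Hartogs-type argument, the difference satisfies a maximum principle with no error term.

\bul Both theorems are proved in section 6. Theorem \ref{general} starts from the continuity path used in \cite{PSSW}. It then follows Tian's method of passing to Bergman metrics by the partial $C^0$ estimate (see \cite{Sz}).

\medskip
{\bf Remark} \ The Mabuchi energy dominates $F$, so it satisfies the same lower bounds.

\section{Proof of Step 1}

In sections 2-5 we assume that $\alpha(X)\geq1$. Thus
\begin{equation}\label{alpha}
\int_Xe^{-(1-\e)\phi}d\mu\leq C_\e,\qquad\phi\in\KK,\ 0<\e<1.
\end{equation}
The function $\log(e^\phi+e^{-{\rm Re}\,z})$ is $\omega$-plurisubharmonic on $X\times\C$, and ${\rm Ric}(\omega)=\omega$. Berndtsson's convexity theorem \cite{Be1} therefore shows that the increasing function $\log H_\phi(t)$ is concave.

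Let $L$ be a line bundle with non-zero sections and $-K_X\sim_\Q\kappa L$. Then $0<\kappa\leq1$. Give $L$ a metric of curvature $\omega/\kappa$. For $0\neq s\in H^0(X,L)$, set
\[
\rho_s=-\kappa\log|s|^2,\qquad \mu_s=e^{\rho_s}\mu,\qquad H_s=H_{-\rho_s}.
\]

\begin{lemma}\label{finite}
Uniformly for $s$ in a compact subset of $H^0(X,L)\setminus\{0\}$,
\begin{equation}\label{doubling}
H_s(t)\leq C\,(t/t')^p\,H_s(t'),\qquad t\geq t'\geq1.
\end{equation}
Moreover, $\frac12H_s(t)\leq\mu_s(\rho_s\leq t)\leq2H_s(t)$ for $t\geq C$.
\end{lemma}

{\it Proof of Lemma \ref{finite}.} We prove (\ref{doubling}) on compact subsets of $S\setminus\{0\}$, by induction on the dimension of an irreducible algebraic set $S\subset H^0(X,L)$.

The function $Z_s(z)=\int_X|s|^{2\kappa(z-1)}d\mu$ is holomorphic for ${\rm Re}\,z>0$. A log resolution shows that it continues meromorphically, with a pole of order at most $p$ at $0$. By Mellin inversion,
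\begin{equation}\label{mellin}
H_s(t)=\frac1{2\pi\sqrt{-1}}\int_{{\rm Re}\,z=1/2}Z_s(z)\,e^{tz}\,\frac{\pi\,dz}{\sin\pi z}.
\end{equation}
Cover $X$ by finitely many affine charts trivializing $L$. On each of them, the generic section in $S$ satisfies a Bernstein-Sato equation $b(z)s^z={\cal D}(z)s^{z+1}$ over the field $\C(S)$, where $b$ has rational roots \cite{Ka}. Let $q$ be a polynomial on $S$ which clears the denominators of the operators ${\cal D}$. Apply each equation and its conjugate twice, and integrate by parts against a partition of unity. The exponent of $|s|$ then has positive real part, and we obtain a polynomial $\tilde b$ with real roots such that
\[
|\tilde b(z)Z_s(z)|\leq C|q(s)|^{-C}(1+|z|)^C,\qquad|{\rm Re}\,z|\leq1/2.
\]

Let $S'=S\cap\{q=0\}$. By induction we may assume that $s\notin S'$. Set $\ell=\max\{1,-\log{\rm dist}(s,S')\}$, so that $|q(s)|\geq e^{-C\ell}$ by the \L ojasiewicz inequality. Moving the contour in (\ref{mellin}) slightly to the left of $0$ gives
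\[
|H_s(t)-\Pi_s(t)|\leq e^{C\ell-ct},
\]
where $\Pi_s$ is a polynomial of degree at most $p$. Also $H_s\geq c$. So for $t'\geq C_1\ell$ with $C_1$ large, we have $|\Pi_s|\leq2H_s(t')$ on $[t'/2,t']$. This implies (\ref{doubling}) for $t\geq t'\geq C_1\ell$.

If $\ell$ is bounded we are done, because $H_s(t)\leq e^t$. If $\ell$ is large, let $s'\in S'$ be a point nearest to $s$. For $t\leq\kappa\ell$, the functions $|s|^{2\kappa}+e^{-t}$ and $|s'|^{2\kappa}+e^{-t}$ are comparable. By induction, (\ref{doubling}) holds for $1\leq t'\leq t\leq\kappa\ell$. In particular $H_s(\kappa\ell)\leq CH_s(\kappa\ell/2)$, and concavity gives $H_s(C_1\ell)\leq C'H_s(\kappa\ell)$. The three ranges together yield (\ref{doubling}).

Finally, (\ref{doubling}) and concavity give $H_s'(t)\leq CH_s(t)/t$ for $t\geq2$. The last assertion follows, since $\frac12\mu_s(\rho_s\leq t)\leq H_s(t)\leq\mu_s(\rho_s\leq t)+4H_s'(t)$. Q.E.D.

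\section{Proof of Step 2}

Assume (R1) and (R2), and suppose that (\ref{H}) fails. By regularization, there are $\phi_j\in\PP\cap\KK$ and $R_j\geq1$ with
\begin{equation}\label{contra}
H_{\phi_j}(R_j)/R_j^p\to\infty.
\end{equation}
We may assume that $R_j$ maximizes $H_{\phi_j}(t)/t^p$ on $[1,R_j]$. Clearly $R_j\to\infty$. We pass to subsequences freely, and assume that $\phi_j\to\phi_\infty\in\KK$ in $L^1$ and almost everywhere.

If $e^{-\phi_\infty}$ were integrable, then $\int_Xe^{-\phi_j}d\mu$ would be bounded, by openness \cite{Be2} and semicontinuity \cite{DK}. So (R1) gives $\phi_\infty=\kappa\log|s_\infty|^2$, where $s_\infty$ is a section of a bundle $L$ as in section 2 and defines a prime divisor. In particular $p\geq1$. The choice of $R_j$ and concavity then give
\begin{equation}\label{slope}
(\log H_{\phi_j})'(t)\geq1/R_j,\qquad t\leq R_j.
\end{equation}

\bul The convergence of $\phi_j$ says nothing about the region where $\phi_j$ is of size $R_j$, so we have to perturb $s_\infty$. Call a sequence $s_j$ in an irreducible variety $S$ {\it generic} if $\log|q(s_j)|=o(R_j)$ for every non-zero rational function $q$ on $S$. This is a quantitative form of the generic limits of \cite{Ko}. The next lemma is a global variant of the stability of multiplier ideals \cite{Hi}. Set $\beta=1+1/\kappa$.

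\begin{lemma}\label{sections}
There are $\tau_0\in(0,\frac12]$ and sections $s_j\to s_\infty$, generic in an irreducible algebraic set $S\subset H^0(X,L)$, such that
\begin{equation}\label{L2}
\int_{\{\phi_j\geq-3\tau_0R_j\}}|s_j|^2e^{-\beta\phi_j}d\mu\leq e^{o(R_j)}.
\end{equation}
\end{lemma}

{\it Proof of Lemma \ref{sections}.} The bundle $L-K_X$ has curvature $\beta\omega$. For small $\e$ and large $T$, let
\[
\Phi=(\beta-2\e)\phi_j+\e\log(e^{\phi_j}+e^{-T}),\qquad \Sigma_j=\{-T\leq\phi_j\leq1-T\}.
\]
Then $\beta\omega+\ddb\Phi$ is positive, and it is at least $c\e\sqrt{-1}\,\partial\phi_j\wedge\bar\partial\phi_j$ on $\Sigma_j$. Let $\chi$ be a cut-off function equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. H\"ormander's estimate gives a holomorphic section $s_j=\chi(\phi_j+T)s_\infty-u_j$ with
\[
\int_X|u_j|^2e^{-\Phi}d\mu\leq\frac C\e\,e^{(\beta-\e)T}\int_{\Sigma_j}|s_\infty|^2d\mu.
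\]
The upper limit of the right side as $j\to\infty$ is at most $C\e^{-1}e^{(1-\e)T}\mu(\phi_\infty\leq1-T)$. By (\ref{alpha}), this tends to $0$ as $T\to\infty$. Letting $\e\to0$ and $T\to\infty$ slowly with $j$, we obtain $s_j\to s_\infty$ and $\e_j\to0$ with $\int_X|s_j|^2e^{-(\beta-\e_j)\phi_j}d\mu\leq e^{o(R_j)}$. This gives (\ref{L2}) for any fixed $\tau_0$.

Consider the algebraic sets $S$ such that ${\rm dist}(s_j,S)\leq e^{-cR_j}$ for some $c>0$ and infinitely many $j$. Choose a minimal one, which is irreducible, and replace $s_j$ by a nearest point of $S$. Then (\ref{L2}) persists for small $\tau_0$. If a polynomial $q\not\equiv0$ on $S$ were exponentially small along a subsequence, the \L ojasiewicz inequality would allow us to replace $S$ by $S\cap\{q=0\}$. So the sequence is generic. Q.E.D.

\medskip
Write $\rho_j=\rho_{s_j}$, $\mu_j=\mu_{s_j}$ and
\[
f_j=\phi_j+\rho_j,\qquad N_j(t)=\sup_{\{\rho_j\leq t\}}f_j .
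\]
The function $f_j$ is smooth and strictly plurisubharmonic on $\{s_j\neq0\}$. Hence for $t\geq C$ the function $N_j$ is strictly increasing, and $-C\leq N_j(t)\leq t$. The key estimate says that $f_j$ can hardly be smaller at depth $t$ than its maximum at depth $\gamma t/60$.

\begin{lemma}\label{key}
Let $t_j=\tau R_j$ with $\tau>0$ fixed. Let $\nu_j\leq e^{o(R_j)}\mu_j$ be measures of mass between $\frac12$ and $1$, carried by $\{t_j/2\leq\rho_j\leq3t_j\}$. Set
\[
M_j=N_j(\gamma t_j/60),\qquad\theta_j=(N_j(6t_j)-M_j)/t_j .
\]
Then along a subsequence there are sets $\Omega_j$ and constants $c,C>0$ with $\nu_j(\Omega_j)\geq c$ and
\begin{equation}\label{keyineq}
\int_{\Omega_j}\exp\Big(\frac{c\,(M_j-f_j)_+}{\theta_j}\Big)d\mu_j\leq C\,\mu_j(\rho_j\leq6t_j).
\end{equation}
\end{lemma}

\bul We assume Lemma \ref{key} and finish Step 2, dropping the index $j$. Let $t=\tau R$ with $\tau\leq\tau_0$. By (\ref{slope}),
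\[
\Delta:=H_\phi(2t)-H_\phi(t)\geq(1-e^{-\tau})H_\phi(2t)\geq c .
\]
Consider the probability measure
\[
\nu=\frac1\Delta\Big(\frac1{e^\phi+e^{-2t}}-\frac1{e^\phi+e^{-t}}\Big)\mu
\ \leq\ \frac1\Delta\min\{1,e^{-t-\phi},e^{2t+\phi}\}\,e^{-\phi}\mu .
\]
Fix $\e\in(0,1)$. By (\ref{alpha}), the $\nu$-measure of $\{(1-\e)t\leq-\phi\leq(2+\e)t\}$ tends to $1$. Within this set, the part where $f\leq-\e t$ has measure at most $e^{-\e t/\kappa+o(R)}$, by (\ref{L2}). The part where $f\geq\e t$ has measure at most
\[
Ce^{3\eta t-(1-\eta)\e t}\int_Xe^{(1-\eta)\rho}d\mu ,
\]
which tends to $0$ for small fixed $\eta$. So after restricting $\nu$ to a set of measure $1-o(1)$, we may assume that it is carried by $\{|f|\leq o(R),\ t/2\leq\rho\leq3t\}$. Since $\nu\leq\Delta^{-1}e^{-f}\mu_j$, Lemma \ref{key} applies. We may take $\Omega$ inside this carrier.

First let $\tau=\tau_0$. Then $\theta\leq C$ and $\mu_j(\Omega)\geq e^{-o(R)}$. The right side of (\ref{keyineq}) is at most $CR^p$, by Lemma \ref{finite}. As $f\leq o(R)$ on $\Omega$, we conclude that $N(\gamma\tau_0R/60)=o(R)$.

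Next let $\tau=\gamma\tau_0/360$. We have just shown that now $\theta\to0$. So $c/\theta\geq1$ for large $j$, and (\ref{keyineq}) gives
\[
cH_\phi(2t)\leq\Delta\,\nu(\Omega)\leq\int_\Omega e^{-f}d\mu_j\leq Ce^{-M}\mu_j(\rho\leq6t).
\]
Put $t'=\gamma t/60$. On $\{\rho\leq t'\}$ we have $e^\phi+e^{-t'}\leq Ce^{M-\rho}$, and so $H_\phi(t')\geq ce^{-M}\mu_j(\rho\leq t')$. By Lemma \ref{finite}, these two inequalities imply
\[
H_\phi(2t)\leq CR^p,\qquad H_\phi(2t)\leq CH_\phi(t').
\]
Since $2t-t'$ is a fixed multiple of $R$, the second bound and concavity give $H_\phi(R)\leq C'H_\phi(2t)$. Hence $H_\phi(R)\leq C''R^p$, contradicting (\ref{contra}). This proves (\ref{H}), given Lemma \ref{key}.

\section{Proof of Lemma \ref{key}}

We write $t=t_j$, and drop $j$ from $f,\rho,N,M,\theta$. Let $\kk$ be an algebraic closure of $\C(S)$. Any algebraic construction over $\kk$ is defined over a finite cover of a Zariski open subset of $S$. Lifts of the $s_j$ to this cover are again generic, because a non-zero algebraic function and its inverse satisfy monic equations over $\C(S)$. We make finitely many such replacements without comment, keeping $S$ smooth and affine. All estimates take place on the fiber over $s_j$.

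A locally bounded semialgebraic function on $S$ grows at most polynomially, so it is at most $e^{o(t)}$ at $s_j$. This controls the constants in local estimates on the fibers of a smooth projective family over $S$. In particular, it controls the ratio of two algebraic metrics. It also controls the number and inverse radii of the coordinate polydiscs, adapted to a relative normal crossing divisor, which are needed to cover a fiber. Our fixed metrics on $L$ and $K_X$ differ from algebraic ones by bounded factors.

\bul Let $P\subset X_\kk$ be the divisor of the generic section in $S$, and let $D=\kappa P$. Since $s_\infty$ lies in the original $S$ and defines a prime divisor, $P$ is prime. By specialization, $(X_\kk,D)$ is log canonical and (R2) holds over $\kk$. Take a log resolution $Y\to X_\kk$ which is an isomorphism outside $P$. Let $E_i$ be the components of the preimage of $P$ with log discrepancy zero for $(X_\kk,D)$, and let $d_i={\rm ord}_{E_i}D>0$. By a {\it stratum} we mean a connected component of an intersection of some of the $E_i$. The center on $Y$ of any divisor of log discrepancy zero is a stratum.

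Choose an affine open set $U\subset Y$ which contains the generic points of all strata and misses the other components of the preimage of $P$. After shrinking $U$ around these generic points, $E_i\cap U$ has an equation $w_i$. Moreover, for each stratum $W$, a component of $\bigcap_{i\in I}E_i$, there are functions $\zeta$ on $U$ such that $((w_i)_{i\in I},\zeta)$ are local coordinates at every point of $W\cap U$.

Embed the total space of $U$ over $S$ as a closed subset of an affine space, and let $\ell=\log(1+\|\cdot\|^2)$. There is $\eta>0$ such that for every $\e>0$,
\begin{equation}\label{conc}
\int e^{\eta\ell-\e\rho}\,d\mu_j\leq e^{o(t)}.
\end{equation}
Indeed, blow up $Y$ outside $U$ until the complement of $U$ and the $E_i$ form a simple normal crossing divisor. Every component of the complement has positive log discrepancy, since its center is not a stratum. So for small $\eta$ the integrand is locally bounded by a multiple of an integrable monomial. The factor $e^{-\e\rho}$ provides integrability along the $E_i$.

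By (\ref{conc}), there are $\e_j\to0$ with $\nu_j(\ell>\e_jt)\to0$. We enlarge $\e_j$ when necessary, keeping $\e_j\to 0$. Set $a_i=-\log|w_i|^2$. On $U$,
\[
a_i\geq-C(1+\ell),\qquad\rho=\sum d_ia_i+O(1+\ell).
\]
So the images of $\nu_j$ under $(a_i/t)_i$ subconverge to a non-zero measure on the set $\{a_i\geq0,\ \frac12\leq\sum d_ia_i\leq3\}$. This measure charges some open face $\mathbb R_{>0}^I$ with $I\neq\emptyset$. From now on $a=(a_i)_{i\in I}$ and $|a|=\sum_{i\in I}d_ia_i$. There are small closed cubes $Q\subset{\rm int}\,Q^+$ in $\mathbb R^I_{>0}$, with $0.45\leq|a|\leq4$ on $Q^+$, such that
\begin{equation}\label{good}
\{\ell\leq\e_jt,\quad a\in tQ,\quad a_i\leq\e_jt\ \ {\rm for}\ i\notin I\}
\end{equation}
has $\nu_j$-measure at least $c$. By the \L ojasiewicz inequality, its points are exponentially close to $U\cap\bigcap_{i\in I}E_i$. Decreasing $c$, we keep only those close to one component $W$.

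\bul Remove from $U$ the $E_i$ with $i\notin I$. Remove also the zero set of a function equal to $1$ on $W$ and to $0$ on the other components of $U\cap\bigcap_{i\in I}E_i$. Call the resulting affine set $U'$, define $\ell'$ on it as before, and let $W'=W\cap U'$. We may assume that $\ell'\leq\e_jt$ at the points we have kept.

For $y\in W'$, let $\Psi(w,y)$ be the point near $y$ in the same fiber with coordinates $(w,\zeta(y))$. The derivatives of the coordinates and their inverse Jacobian are bounded by $e^{C(1+\ell'(y))}$. The implicit function theorem therefore shows that $\Psi$ is a holomorphic embedding of the tube $\{a_i>C(1+\ell'(y)),\ i\in I\}$. Its image contains all points of $U'$ with $a_i>C'(1+\ell')$ for $i\in I$. On this tube, $\ell'\circ\Psi=\ell'(y)+O(1)$ and
\begin{equation}\label{tube}
\rho=|a|+O(1+\ell'(y)),\qquad\Psi^*\mu_j\asymp\prod_{i\in I}da_i\,d\arg w_i\otimes\sigma_j .
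\end{equation}
Here $\asymp$ means up to uniformly bounded factors, and $\sigma_j$ is a volume form on the fiber of $W'$. Up to a factor $e^{O(1+\ell')}$, it agrees with the volume form ${\rm vol}$ induced by any fixed projective embedding. Define
\[
\hat f(a,y)=\max\{f(\Psi(w,y)):\ |w_i|^2=e^{-a_i},\ i\in I\}.
\]
This is a continuous plurisubharmonic function of $(\log w,y)$, and so it is convex in $a$. We prove the following lemma in the next section.

\begin{lemma}\label{hull}
Let $B_j$ be the set of $y$ with $\ell'(y)\leq\e_jt$ such that $\hat f(a,y)\leq M$ for some $a\in tQ^+$. Then ${\rm vol}(B_j)\leq e^{-ct}$ for some $c>0$ and all large $j$.
\end{lemma}

Let $\Omega_j$ be the image under $\Psi$ of $\{a\in tQ,\ \ell'(y)\leq\e_jt,\ y\notin B_j\}$. By Lemma \ref{hull}, (\ref{tube}) and the bound $\nu_j\leq e^{o(t)}\mu_j$, we still have $\nu_j(\Omega_j)\geq c$.

Fix $y$ as in the definition of $\Omega_j$. On $tQ^+$ we have $M<\hat f(\cdot,y)\leq N(6t)$. By convexity, $\hat f(\cdot,y)$ is $C\theta$-Lipschitz within any bounded distance of $tQ$. Cover $tQ$ by a grid of unit cubes, and let $a^c$ be the center of one of them. The function $(f\circ\Psi(\cdot,y)-\hat f(a^c,y))/\theta$ is plurisubharmonic and at most $C$ over the doubled cube. It vanishes at some point of the torus over $a^c$. After rescaling $w$, these functions lie in a fixed $L^1_{\rm loc}$-compact family on a fixed product of annuli. Skoda's uniform integrability theorem gives
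\[
\int\exp\Big(\frac{c\,(\hat f(a^c,y)-f)_+}\theta\Big)\prod da_i\,d\arg w_i\leq C
\]
over the unit cube. Now use $\hat f(a^c,y)>M$, sum over the cubes, and integrate against $\sigma_j$. The region covered lies in $\{\rho\leq6t\}$, so (\ref{tube}) gives (\ref{keyineq}). Q.E.D.

\section{A Maximum Principle}

We now prove Lemma \ref{hull}. Let $\overline W\to S$ be a smooth projective compactification of $W'$ with connected fibers of dimension $d$. Choose it and its embedding so that the Fubini-Study form satisfies $\omega_{FS}\geq\ddb\ell'$ on the fibers of $W'$.

\begin{lemma}\label{BW}
Let $u$ be $\omega_{FS}$-plurisubharmonic on $\overline W_{s_j}$, with $u\leq0$ on a set of volume at least $e^{-o(t)}$. Then $\sup u\leq o(t)$, uniformly in $u$.
\end{lemma}

{\it Proof of Lemma \ref{BW}.} We may assume that $d>0$. Let $u$ attain its supremum at $y_0$, and set $u_0=u-\sup u$. The logarithm of the squared chordal distance to $y_0$ is $\omega_{FS}$-plurisubharmonic. So the Ohsawa-Takegoshi theorem \cite{De} gives a section $\xi$ of $K_{\overline W_{s_j}}(d+2)$ with
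\[
|\xi(y_0)|=1,\qquad\int|\xi|^2e^{-u_0}\omega_{FS}^d\leq C_d .
\]
Non-zero sections of this bundle vanish to order at most some $m\geq1$, independent of the fiber. The infimum of $\max_{i\leq m}|\nabla^i\xi(y)|$ over all $y$ and all sections with $\sup|\xi|=1$ is a positive continuous semialgebraic function on $S$. It is thus at least $e^{-o(t)}$ at $s_j$. The van der Corput sublevel set estimate then gives $\int|\xi|^{-1/2m}\omega_{FS}^d\leq e^{o(t)}$. By H\"older's inequality, $\int e^{-cu_0}\omega_{FS}^d\leq e^{o(t)}$ for a fixed $c>0$. The lemma follows. Q.E.D.

\medskip
{\it Proof of Lemma \ref{hull}.} Suppose that ${\rm vol}(B_j)\geq e^{-o(t)}$ along a subsequence. Subdivide $Q^+$ into cubes of side about $1/t$ and shrink $B_j$. We may then assume that there is $a^*\in Q^+$ such that each $y\in B_j$ has a point $a(y)=t(a^*+o(1))$ with $\hat f(a(y),y)\leq M$, uniformly in $y$. We shall show that $f\leq M$ on $\{\rho\leq\gamma t/20\}$. This is a contradiction, because $M=N(\gamma t/60)$ and $N$ is strictly increasing.

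\bul We first extend the bound to an open set of directions. Let $a^0$ be the positive multiple of $a^*$ with $|a^0|=\gamma/120$. By (\ref{tube}) and the definition of $M$, there is $\e_0>0$ such that
\begin{equation}\label{inner}
\hat f(ta,y)\leq M\qquad\text{for $a$ near $a^0$ and $\ell'(y)\leq\e_0t$.}
\end{equation}
We take $\e_0$ so small that $\hat f(ta,y)$ is defined for these $y$ and all $a$ near the segment $[a^0,a^*]$. By convexity, there is a fixed neighborhood $O$ of $(a^0+a^*)/2$ with $\hat f(ta,y)\leq M$ for $a\in O$, $y\in B_j$ and large $j$.

\bul Next we extend it along $W'$. For $a\in O$ and $K>0$, set
\[
u(y)=\inf_{0<x<1}\Big\{K\big(\hat f(t(a^0+x(a-a^0)),y)-M\big)_++1-x\Big\}.
\]
By Kiselman's minimum principle \cite{Ki}, $u$ is plurisubharmonic on $\{\ell'<\e_0t\}$. We have $0\leq u\leq1$ by (\ref{inner}), and $u=0$ on $B_j$. The function $\tilde u=\max\{u,\,4\ell'/(\e_0t)-1\}$ equals its second entry where $\ell'\geq\e_0t/2$, so it extends to the whole fiber of $W'$. Then $\frac14\e_0t\,\tilde u-\ell'$ is bounded, and extends to an $\omega_{FS}$-plurisubharmonic function on $\overline W_{s_j}$ which is non-positive on $B_j$. Lemma \ref{BW} gives
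\[
u\leq4\ell'/(\e_0t)+o(1),
\]
uniformly in $K$ and $a$. Thus $u\leq\frac12$ where $\ell'\leq\e_0t/10$. Letting $K\to\infty$, we find for each such $y$ some $x\geq\frac12$ at which $\hat f\leq M$. By convexity and (\ref{inner}), the same holds at $x=\frac12$. So there is a fixed neighborhood $O'$ of $(3a^0+a^*)/4$ with
\begin{equation}\label{spread}
f(\Psi(w,y))\leq M\qquad\text{for $a\in tO'$ and $\ell'(y)\leq\e_0t/10$.}
\end{equation}

\bul Finally, we find in this region the distinguished boundary of a large analytic polyhedron. Choose a rational point $b\in O'$ with $|b|\geq1/10$. Let $v$ be the monomial valuation centered at the generic point of $W$ with $v(w_i)=b_i$ for $i\in I$. It is divisorial, and $A_X(v)=v(D)=|b|$.

Filter the ring ${\cal A}=\kk[X\setminus P]$ by $\deg g=-v(g)$. Write $0\neq g\in{\cal A}$ as $\xi/s^m$, where $s$ is the equation of $P$ and $\xi\in H^0(X_\kk,mL)$ is not divisible by $s$. If $m>0$, apply (R2) to $D$ and $\frac\kappa m{\rm div}\,\xi$. This gives
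\begin{equation}\label{strict}
\deg g\geq\gamma\,|b|\,m/\kappa .
\end{equation}

The valuation $v$ has log discrepancy zero for a log canonical pair $(X_\kk,D)$ with $D\sim_\Q-K_X$. For such a valuation, the associated graded ring of $\bigoplus_mH^0(X_\kk,mL)$ is finitely generated (\cite{BCHM}; see the appendix of \cite{BLX}). Hence ${\rm gr}\,{\cal A}$ is a finitely generated domain. By (\ref{strict}), it is non-negatively graded, with $\kk$ in degree $0$.

By Noether normalization, there are $g_1,\dots,g_n\in{\cal A}$ of a common degree $\lambda>0$ such that ${\rm gr}\,{\cal A}$ is finite over the polynomial ring in their initial forms. By the graded Nakayama lemma, the Rees algebra of ${\cal A}$ is finite over that of $\kk[g_1,\dots,g_n]$. Thus ${\bf g}=(g_i):X\setminus P\to\mathbb A^n$ is finite, and every $h\in{\cal A}$ satisfies an equation
\begin{equation}\label{integral}
h^r+c_1({\bf g})h^{r-1}+\dots+c_r({\bf g})=0,
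\end{equation}
where the polynomial $c_i$ has degree at most $i\deg h/\lambda$.

Fix $x_1,\dots,x_n\in(0,1)$ linearly independent over $\Q$. For small $\e>0$, let
\[
\Gamma=\{\log|g_i|^2=(\lambda+\e x_i)t,\ \ i=1,\dots,n\}.
\]
We claim that for each $0\neq h\in{\cal A}$ and all sufficiently small $\e$,
\begin{equation}\label{size}
\big|\log|h|^2-t\deg h\big|\leq C_h\e t+o(t)\qquad{\rm on}\ \Gamma.
\end{equation}
The upper bound follows from (\ref{integral}). For the lower bound, note that the initial form of $h$ divides a non-zero homogeneous polynomial $q$ in the initial forms of the $g_i$. If $q$ has degree $r$, then
\[
hh'=q({\bf g})+h'',\qquad\deg h+\deg h'=\lambda r>\deg h'' .
\]
By the choice of the $x_i$, one monomial of $q$ dominates on $\Gamma$. So $\log|q({\bf g})|^2\geq\lambda rt-o(t)$ there, and the upper bounds for $h'$ and $h''$ prove (\ref{size}).

Apply (\ref{size}) to a non-zero function vanishing outside $U'$. Apply it also to numerators and denominators of the $w_i$ and of the affine coordinates of $U'$. These coordinates have $v\geq0$. We find that $\Gamma\subset U'$, and that on $\Gamma$
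\[
\ell'\leq C\e t+o(t),\qquad a=t(b+O(\e)+o(1)).
\]
For a fixed small $\e$ and large $j$, (\ref{spread}) gives $f\leq M$ on $\Gamma$.

The function $z\mapsto\max_{{\bf g}^{-1}(z)}f$ is plurisubharmonic on $\C^n$. By the maximum principle on a polydisc, $f\leq M$ wherever $\log|g_i|^2\leq\lambda t$ for all $i$. But on $\{\rho\leq\gamma t/20\}$, (\ref{strict}) gives
\[
\log|g_i|^2\leq\frac\lambda{\gamma|b|}\cdot\frac{\gamma t}{20}+o(t)\leq\frac{\lambda t}2+o(t).
\]
So $f\leq M$ on this set. This proves Lemma \ref{hull}, and completes Step 2. Q.E.D.

\section{Proofs of the Main Theorems}

{\it Proof of Theorem \ref{main}.} We first extend (\ref{H}) to products. For $0<\e\leq\frac12$,
\[
\int_{-\infty}^\infty H_\phi(t)e^{-\e t}dt=\frac\pi{\sin\pi\e}\int_Xe^{-(1-\e)\phi}d\mu,\qquad H_\phi(t)\leq e^{\e t}\int_Xe^{-(1-\e)\phi}d\mu .
\]
So (\ref{H}) is equivalent to the bound $\int_Xe^{-(1-\e)\phi}d\mu\leq C\e^{-p}$ on $\KK$. On $X_1\times X_2$, apply this bound first to $\phi(\cdot,x_2)$ and then to the function $\sup_{x_1}\phi(x_1,\cdot)$. This gives the exponent $p(X_1)+p(X_2)$. Sums of pulled back divisors show that this number is at most $p(X_1\times X_2)$.

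Now let $\phi\in\PP\cap\KK$. We have
\[
\int_Xe^{-\phi}d\mu\leq H_\phi(t)+e^{-t}\int_Xe^{-2\phi}d\mu .
\]
Take $t=C(1+J(\phi))$ and use (\ref{BB}) and (\ref{H}). Then $\int_Xe^{-\phi}d\mu\leq C(1+J(\phi))^p$, which gives (\ref{logMT}).

If $p=0$, optimality follows from $F\leq J$. Otherwise let $\psi\in\KK$ be the potential of a divisor realizing $p$, and let $\psi_t=\log(e^\psi+e^{-t})$. If $\psi=\frac1m\log|s|^2$, then $\psi_t$ differs by a bounded function from the smooth potential $\phi_t=\frac1m\log(|s|^2+e^{-mt})\in\PP$. Integration near a point of the log resolution where $p$ divisors of log discrepancy zero meet gives $\int_Xe^{-\phi_t}d\mu\geq ct^p$. Also $\int_X\phi_t\,d\mu=O(1)$ and $J(\phi_t)\leq t+C$. Hence
\[
0\leq F(\phi_t)\leq J(\phi_t)-p\log t+C\leq J(\phi_t)-p\log(1+J(\phi_t))+C'.
\]
In particular the continuous function $J(\phi_t)$ tends to infinity, and optimality follows.

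\bul Let $X$ be birationally superrigid with $\alpha(X)\geq1$. Superrigidity means that $X$ has Picard number one and that $(X,\frac1m{\cal L})$ is canonical for each movable system ${\cal L}\subset|-mK_X|$. Given $D,D'$ as in (R2), let $\Delta\sim_\Q-K_X$ be the average of many general members of the pencil they span. Then $(X,\Delta)$ has log discrepancies at least $\frac12$. By Birkar's theorem \cite[Theorem 1.8]{Bi}, there is $\eta>0$, depending only on $X$, such that $(X,(1+\eta)\Delta)$ is log canonical for all such $\Delta$. Since $v(\Delta)\geq\min\{v(D),v(D')\}$, this gives (R2).

Let $T\in c_1(X)$ be a closed positive current which charges no divisor. By Nadel vanishing, ${\cal O}(-(m+m_0)K_X)\otimes{\cal J}(mT)$ is globally generated for a fixed $m_0$ and all $m$. Two general sections have no common component, and they vanish along $v$ to order at least $mv(T)-A_X(v)$. So (R2) gives $v(T)\leq(1-\gamma)A_X(v)$.

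Suppose now that $\phi\in\KK$ and $e^{-\phi}$ is not integrable. By openness and the valuative criterion for integrability \cite{BFJ}, there are $v_k$ with $v_k(\phi)/A_X(v_k)\to1$. Siu's decomposition writes $\omega_\phi/2\pi$ as a countable convex combination of a current $T$ as above and of multiples $D_i\sim_\Q-K_X$ of distinct prime divisors. Each term has $v_k\leq A_X(v_k)$. So the ratio tends to $1$ for each term with positive weight. This excludes $T$, and by (R2) it leaves only one $D_i$. Thus (R1) holds.

\bul A surface with $\alpha(X)\geq1$ is a del Pezzo surface of degree one \cite{Ch}. Since $D\cdot D'=1$, the inequality $e(\mathfrak a)\,{\rm lct}(\mathfrak a)^2\geq4$ for ideals of finite colength \cite{dFEM} gives (R2) with $\gamma=\frac12$.

Suppose that $e^{-\phi}$ is not integrable at $x$, and let $C$ be an anticanonical curve through $x$. It is irreducible and reduced. Write $\omega_\phi/2\pi=a[C]+(1-a)T$, where $T\in c_1(X)$ does not charge $C$. If $a=1$ we are done. If $a<1$, then the potential of $T$ is also non-integrable at $x$, by openness and H\"older's inequality. Its Lelong number there is at most $T\cdot C=1$. A non-integrable weight with Lelong number at most one contains a divisor with coefficient one \cite{GZ}. Comparing degrees, $T=[C']$ for another anticanonical curve $C'$. As $C$ and $C'$ meet transversally, non-integrability forces $a=0$. This proves (R1). Q.E.D.

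\bigskip
{\it Proof of Theorem \ref{general}.} For $g\in{\rm Aut}^0(X)$, define $g\cdot\phi$ by $e^{-g\cdot\phi}\mu=g^*(e^{-\phi}\mu)$. Write $\MA(\phi)=\omega_\phi^n/V$. The action preserves $F$, $F^0$ and the Mabuchi energy
\[
\MM(\phi)=\int_X\Big(\log\frac{\MA(\phi)}\mu+\phi\Big)\MA(\phi)+F^0(\phi)\ \geq\ F(\phi).
\]
Set $\bar J(\phi)=\inf_gJ(g\cdot\phi)$.

We recall the role of $\Lambda$ (cf. \cite{BM}, \cite{DR}). We have ${\rm Aut}^0(X)=\exp(\nabla\Lambda)\cdot K$, where $K$ preserves $\omega$. The function $g\mapsto J(g\cdot\phi)$ is proper, plurisubharmonic and $K$-invariant. So it is convex along each subgroup $\exp(x\nabla\lambda)$ with $\lambda\in\Lambda$. Its derivative at $x=0$ is a non-zero multiple of $\int_X\phi\lambda\,d\mu$. Hence $\phi\perp\Lambda$ if and only if $J(\phi)=\bar J(\phi)$.

For $\phi\in\PP_G$, minimize $J(g\cdot\phi)$ over the centralizer of $G$. The minimizer is $G$-invariant and orthogonal to $\Lambda^G$, and hence to $\Lambda$. So we may replace $(\PP_G^\perp,J)$ by $(\PP_G,\bar J)$ throughout. Let $A$ be the supremum of the $a$ for which $F-a\bar J$ is bounded below on $\PP_G$. By \cite{DR}, $A>0$.

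\bul We show that $A<1$. Suppose that $F\geq a\bar J-B$ on $\PP_G$, with $0<a\leq1$. Let $\phi\in\PP_G^\perp$ have mean zero, and let $\phi_r=\log(e^\phi+e^{-r})$. Since $g\cdot\phi_r\geq g\cdot\phi$ and $\int_Xg\cdot\phi\,d\mu\geq0$, we have $\bar J(\phi_r)\geq F^0(\phi_r)$. Also $F^0(\phi_r)\leq r$. Therefore
\[
\log\int_Xe^{-\phi_r}d\mu\leq(1-a)r+B,
\]
and $\mu(\phi\leq-r)\leq2e^{B-ar}$. Thus $a\leq\alpha_G^\perp<1$.

\bul Let $0<t<1$ and $\phi\in\PP_G$. By \cite{BM}, there is a unique $u\in\PP$, necessarily $G$-invariant, with
\begin{equation}\label{path}
\MA(u)=e^{-tu-(1-t)\phi}\mu .
\end{equation}
It lies in ${\cal R}_t=\{u\in\PP_G:{\rm Ric}(\omega_u)>t\omega_u\}$, and every element of ${\cal R}_t$ arises in this way. By convexity along geodesics \cite{Be1}, $u$ minimizes the functional
\[
w\mapsto tF^0(w)-\log\int_Xe^{-tw-(1-t)\phi}d\mu .
\]
Set $Z=tF^0(u)-(1-t)\int_X\phi\,d\mu$. Comparison with $w=\phi$ gives $Z\leq F(\phi)-(1-t)J(\phi)$. Comparison with $w=0$ and Jensen's inequality give $Z\leq0$. On the other hand, by (\ref{path}),
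\[
\MM(u)-(1-t)J(u)=Z+(1-t)\int_X(\phi-u)(d\mu-\MA(u))\leq Z+C_t .
\]
The last step uses the lower bound for the Green's function of $\omega_u$ \cite{BM}, which bounds $\sup(\phi-u)-\int_X(\phi-u)\MA(u)$. Applying all this to $g\cdot\phi$ and $g\cdot u$ for every $g$, we obtain
\begin{equation}\label{reduce}
\MM(u)-(1-t)\bar J(u)\leq\min\{0,\ F(\phi)-(1-t)\bar J(\phi)\}+C_t .
\end{equation}
If $t>1-A$, the first bound in (\ref{reduce}) and $F\leq\MM$ show that $\bar J$ is bounded on ${\cal R}_t$. Conversely, if $\bar J$ is bounded on ${\cal R}_t$, the second bound shows that $A\geq1-t$. This proves the last assertion of the theorem.

\bul Fix $t_0\in(0,1-A)$, and let $u$ solve (\ref{path}) with $t\geq t_0$. Let $\xi_i$ be a basis of $H^0(X,-kK_X)$ which is orthonormal for $\int_X|\cdot|^2e^{-ku}\MA(u)$, and set $\psi=\frac1k\log\sum|\xi_i|^2$. We use the partial $C^0$ estimate under a lower Ricci bound (\cite{CW}, \cite[Theorem 1.2]{LS}), and the bounds for sections and their gradients in \cite[Proposition 2.1]{DS}. They give $k$ and $C$, depending only on $X$ and $t_0$, such that $-kK_X$ is very ample and
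\[
|\psi-u|\leq C,\qquad\omega_\psi\leq C\omega_u .
\]
In particular $|\bar J(\psi)-\bar J(u)|\leq C$. By (\ref{path}),
\[
\MM(\psi)-\MM(u)\leq C+(1-t)\int_X(u-\phi)(\MA(\psi)-\MA(u))\leq C+n\,{\rm osc}(\psi-u),
\]
where the last inequality is an integration by parts.

Fix a basis $\xi_i^0$ which is orthonormal for $\omega$. Then $\psi$ has the form $\psi_\sigma=\frac1k\log\sum|\sigma\xi^0_i|^2$, where $\sigma$ is an invertible linear map commuting with $G$. Up to bounded terms, $\MM(\psi_\sigma)$ and $J(\psi_\sigma)$ are rational linear combinations of functions $\log\|\sigma\cdot e\|$, for vectors $e$ in rational representations \cite[Theorem A]{Pa}, \cite{BHJ}. The group ${\rm Aut}^0(X)$ acts algebraically on the $\sigma$. By the Tarski-Seidenberg theorem, there are thus positive semialgebraic functions $m$ and $h$ with
\[
\MM(\psi_\sigma)=\log m(\sigma)+O(1),\qquad\bar J(\psi_\sigma)=\log h(\sigma)+O(1).
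\]

Restrict to the $\sigma$ commuting with $G$. Since $\bar J$ is unbounded on ${\cal R}_{t_0}$, the function $h$ is unbounded. The function $x\mapsto\inf\{m(\sigma):h(\sigma)\geq x\}$ is positive and semialgebraic. So it is asymptotic to $cx^a$ for some $a\in\Q$.

It follows that for each $r\geq0$ there is $\sigma$ with $\bar J(\psi_\sigma)\geq r$ and $F(\psi_\sigma)\leq ar+C$. In particular $A\leq a$. It also follows that $\MM(\psi_\sigma)\geq a\bar J(\psi_\sigma)-C$, and hence that $\MM\geq a\bar J-C$ on ${\cal R}_{t_0}$. Take $1-t=\min\{a,1-t_0\}$ in (\ref{reduce}). Then $F-(1-t)\bar J$ is bounded below on $\PP_G$. Since $A<1-t_0$, this forces $1-t=a=A$, and the theorem follows. Q.E.D.

\bigskip
{\it Proof of Corollary \ref{cor}.} If $\Lambda=0$, apply Theorem \ref{main} when $\alpha(X)\geq1$ and Theorem \ref{general} when $\alpha(X)<1$. In the first case, $p=0$ exactly when $\alpha(X)>1$, since (\ref{MT}) with $A=1$ fails for $\alpha(X)=1$.

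Superrigid manifolds have no holomorphic vector fields. So it remains to treat $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$ and the del Pezzo surface of degree six. Each carries a compact group with no fixed vector in $\Lambda$, and an invariant divisor $D\sim_\Q-K_X$ with a coefficient larger than $1$. For $\mathbb P^2$, take $SO(3)$ and $\frac32$ times the invariant conic. For $\mathbb P^1\times\mathbb P^1$, take the diagonal $SO(3)$ and twice the diagonal. In degree six, take the inversion of the torus, and the sum of the toric boundary and the divisor of $(x-1)^2/x$. Invariant regularizations of the potential of $D$ are orthogonal to $\Lambda$. So Theorem \ref{general} applies with $G$ trivial. Q.E.D.

{\small
\begin{thebibliography}{dFEM}
\setlength{\itemsep}{0pt}
\bibitem[ABS]{ABS} R. Andreasson, R. Berman, L. Svensson, {\it Gibbs polystability of Fano manifolds, stability thresholds and symmetry breaking}, arXiv:2511.16173.
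\bibitem[BM]{BM} S. Bando, T. Mabuchi, {\it Uniqueness of Einstein K\"ahler metrics modulo connected group actions}, Adv. Stud. Pure Math. 10 (1987).
\bibitem[BB]{BB} R. Berman, B. Berndtsson, {\it Moser-Trudinger type inequalities for complex Monge-Amp\`ere operators and Aubin's ``hypoth\`ese fondamentale''}, Ann. Fac. Sci. Toulouse 31 (2022).
\bibitem[BBJ]{BBJ} R. Berman, S. Boucksom, M. Jonsson, {\it A variational approach to the Yau-Tian-Donaldson conjecture}, J. Amer. Math. Soc. 34 (2021).
\bibitem[Be1]{Be1} B. Berndtsson, {\it A Brunn-Minkowski type inequality for Fano manifolds and some uniqueness theorems in K\"ahler geometry}, Invent. Math. 200 (2015).
\bibitem[Be2]{Be2} B. Berndtsson, {\it The openness conjecture for plurisubharmonic functions}, arXiv:1305.5781.
\bibitem[Bi]{Bi} C. Birkar, {\it Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. 193 (2021).
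\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[BLX]{BLX} H. Blum, Y. Liu, C. Xu, {\it Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022).
\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre, M. Jonsson, {\it Valuations and plurisubharmonic singularities}, Publ. RIMS 44 (2008).
\bibitem[BHJ]{BHJ} S. Boucksom, T. Hisamoto, M. Jonsson, {\it Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry}, J. Eur. Math. Soc. 21 (2019).
\bibitem[Ch]{Ch} I. Cheltsov, {\it Log canonical thresholds of del Pezzo surfaces}, Geom. Funct. Anal. 18 (2008).
\bibitem[CW]{CW} X. Chen, B. Wang, {\it Space of Ricci flows (II), Part B}, J. Differential Geom. 116 (2020).
\bibitem[DR]{DR} T. Darvas, Y. Rubinstein, {\it Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics}, J. Amer. Math. Soc. 30 (2017).
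\bibitem[dF]{dF} T. de Fernex, {\it Birationally rigid hypersurfaces}, Invent. Math. 192 (2013); erratum, 203 (2016).
\bibitem[dFEM]{dFEM} T. de Fernex, L. Ein, M. Musta\c t\u a, {\it Multiplicities and log canonical threshold}, J. Algebraic Geom. 13 (2004).
\bibitem[De]{De} J.-P. Demailly, {\it Extension of holomorphic functions defined on non reduced analytic subvarieties}, Adv. Lect. Math. 35.1 (2016).
\bibitem[DK]{DK} J.-P. Demailly, J. Koll\'ar, {\it Semi-continuity of complex singularity exponents and K\"ahler-Einstein metrics on Fano orbifolds}, Ann. Sci. \'Ecole Norm. Sup. 34 (2001).
\bibitem[DS]{DS} S. Donaldson, S. Sun, {\it Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. 213 (2014).
\bibitem[F1]{F1} K. Fujita, {\it A valuative criterion for uniform K-stability of $\Q$-Fano varieties}, J. Reine Angew. Math. 751 (2019).
\bibitem[F2]{F2} K. Fujita, {\it K-stability of Fano manifolds with not small alpha invariants}, J. Inst. Math. Jussieu 18 (2019).
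\bibitem[GZ]{GZ} Q. Guan, X. Zhou, {\it Characterization of multiplier ideal sheaves with weights of Lelong number one}, Adv. Math. 285 (2015).
\bibitem[Hi]{Hi} P.H. Hiep, {\it The weighted log canonical threshold}, C. R. Math. 352 (2014).
\bibitem[Ka]{Ka} M. Kashiwara, {\it B-functions and holonomic systems}, Invent. Math. 38 (1976).
\bibitem[Ki]{Ki} C. Kiselman, {\it The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978).
\bibitem[Ko]{Ko} J. Koll\'ar, {\it Which powers of holomorphic functions are integrable?}, arXiv:0805.0756.
\bibitem[LS]{LS} G. Liu, G. Sz\'ekelyhidi, {\it Gromov-Hausdorff limits of K\"ahler manifolds with Ricci curvature bounded below}, Geom. Funct. Anal. 32 (2022).
\bibitem[Mo]{Mo} J. Moraga, {\it Coregularity of Fano varieties}, Geom. Dedicata 218 (2024).
\bibitem[Pa]{Pa} S. Paul, {\it Hyperdiscriminant polytopes, Chow polytopes, and Mabuchi energy asymptotics}, Ann. of Math. 175 (2012).
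\bibitem[PSSW]{PSSW} D.H. Phong, J. Song, J. Sturm, B. Weinkove, {\it The Moser-Trudinger inequality on K\"ahler-Einstein manifolds}, Amer. J. Math. 130 (2008).
\bibitem[PS]{PS} D.H. Phong, J. Sturm, {\it Algebraic estimates, stability of local zeta functions, and uniform estimates for distribution functions}, Ann. of Math. 152 (2000).
\bibitem[Pu]{Pu} A. Pukhlikov, {\it Birational geometry of Fano direct products}, Izv. Math. 69 (2005).
\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, {\it The partial $C^0$-estimate along the continuity method}, J. Amer. Math. Soc. 29 (2016).
\bibitem[T87]{T87} G. Tian, {\it On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $c_1(M)>0$}, Invent. Math. 89 (1987).
\bibitem[T97]{T97} G. Tian, {\it K\"ahler-Einstein metrics with positive scalar curvature}, Invent. Math. 130 (1997).
\bibitem[TZ]{TZ} G. Tian, X. Zhu, {\it A nonlinear inequality of Moser-Trudinger type}, Calc. Var. 10 (2000).
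\bibitem[Z]{Z} K. Zhang, {\it A quantization proof of the uniform Yau-Tian-Donaldson conjecture}, J. Eur. Math. Soc. 26 (2024).
\end{thebibliography}}

\end{document}
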